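\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ribbon-Positive Sequences and Long Runs\\ in Stationary One-Dependent Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homomorphisms on noncommutative symmetric functions that are nonnegative on
ribbons, such as those that count permutations by descents and by alternating
descents, correspond after normalization to stationary one-dependent $0$-$1$
processes. We study the critical density $p_c$ above which every such process
dominates a nontrivial product measure. Theorems of Liggett, Schonmann, and Stacey
give $1/2\le p_c\le 3/4$, where $1/2$ is the critical density for two-block factors
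and $3/4$ is the critical density without stationarity. We prove that
\[
0.66\le p_c\le 2/3 .
\]
For densities between $2/3$ and $3/4$ we find the least possible exponential rate
for the probability of a long run of ones, and for every density below $0.66$ we
construct a process in which the runs of ones have bounded length. We also prove
that on every infinite connected quasi-transitive graph, Shearer's bound for the
Lov\'asz local lemma, which is optimal for general one-dependent processes, is not
optimal for invariant ones.
\end{abstract}

\section{Introduction}

Our starting point is an observation of Gessel and Zhuang \cite{GZ}: formulas that
count permutations by increasing runs turn into formulas for alternating runs when
$1/n!$ is replaced with $E_n/n!$, where $E_n$ is the $n$th Euler number. Both
sequences define homomorphisms on the algebra of noncommutative symmetric functions
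\cite{ncsf}, and it is natural to ask which other sequences can play the same role.

Let $h_0=1,h_1,h_2,\dots$ be real numbers. For a composition $L=(L_1,\dots,L_k)$, let
\begin{equation}\label{e-r}
r(L)=\sum_{(K_1,\dots,K_j)}(-1)^{k-j}h_{K_1}\cdots h_{K_j},
\end{equation}
where the sum is over the compositions obtained from $L$ by merging adjacent parts,
including $L$ itself. For example, $r(2,1,3)=h_2h_1h_3-h_3h_3-h_2h_4+h_6$. This is
the image of the ribbon $\mathbf r_L$ under the homomorphism $\mathbf h_n\mapsto h_n$.
We call $(h_n)$ \emph{ribbon-positive} if $r(L)\ge0$ for all $L$. For $h_n=1/n!$, the
number $r(L)$ is the probability that the increasing runs of a random permutation
have lengths $L_1,\dots,L_k$, and for $h_n=E_n/n!$ it is the corresponding probability
for alternating runs.

A $0$-$1$ process $(X_i)_{i\in\Z}$ is \emph{one-dependent} if $(X_i)_{i<j}$ is
independent of $(X_i)_{i>j}$ for every $j$. It is known \cite{AGKV,BDF,PP} that the
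ribbon-positive sequences with $h_1=1$ are exactly the sequences
\begin{equation}\label{e-h}
h_n=\P(X_1=\dots=X_{n-1}=1)
\end{equation}
for stationary one-dependent processes $X$. The zeros of $X$ play the part of
descents, and $p=h_2$ is the \emph{density} of $X$. How large can the density be if
long runs of ones never occur?

Liggett, Schonmann, and Stacey \cite{LSS} studied this kind of question in terms of
domination. We say that $X$ \emph{dominates} the product measure of density $\theta$
if it can be coupled with an i.i.d.\ process $Y$ of density $\theta$ so that $X\ge Y$.
A process with bounded runs of ones cannot do so for any $\theta>0$. The
\emph{critical density} of a class of processes is the infimum of the numbers $p$
such that every member with $\P(X_i=1)\ge p$ for all $i$ dominates a product measure
of positive density. It is proved in \cite{LSS} that the critical density is $3/4$
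for one-dependent processes, and $1/2$ for \emph{two-block factors}
$X_i=f(U_i,U_{i+1})$ of an i.i.d.\ sequence $(U_i)$. The stationary one-dependent
processes lie between these two classes, so their critical density $p_c$ satisfies
$1/2\le p_c\le3/4$. We know of no later improvement of either bound. We will show
that neither is the truth:
\begin{equation}\label{e-main}
0.66\le p_c\le 2/3 .
\end{equation}
We conjecture that $p_c=2/3$, but we have not closed the remaining gap of $1/150$.

In Section \ref{s-2}, we prove the upper bound. We show that if $p\ge2/3$ then
\[
h_n\ge\Bigl(\frac{1+\sqrt{3p-2}}3\Bigr)^n,
\]
and that the base is best possible for $2/3\le p\le3/4$. As a consequence, the
constant $1/4$ in the Golod--Shafarevich theorem can be raised to $1/3$ for Koszul
algebras.

In Section \ref{s-3}, we prove the lower bound by showing that for $\rho=0.97$ and
all sufficiently large $N$, the coefficients of the polynomial
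\[
1+\sum_{n=1}^N\Bigl(2+\sum_{i,j=1}^n\rho^{|i-j|}\Bigr)
\frac{N(N-1)\cdots(N-n+1)}{N^n}\,z^n
\]
form a ribbon-positive sequence. The closest earlier construction is that of
Aaronson, Gilat, Keane, and de Valk \cite{AGKV}, who used cubic polynomials to obtain
one-dependent processes that are not two-block factors.

The value $3/4$ is an instance of Shearer's optimal form of the Lov\'asz local lemma
\cite{Shearer}; see Scott and Sokal \cite{SS}. Temmel \cite{Temmel} showed that
Shearer's bound gives the critical density for one-dependent processes on general
graphs. In Section \ref{s-4}, we prove that invariance strictly lowers the critical
density on every infinite connected quasi-transitive graph. This applies, for
example, to stationary $k$-dependent processes on $\Z^d$ for all $k,d\ge1$.

\section{Processes of Density at Least 2/3}\label{s-2}

\subsection{Ribbons and one-dependent processes}

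For a composition $L=(L_1,\dots,L_k)$ we always write $s_j=L_1+\dots+L_j$, with
$s_0=0$, and we take $0^0=1$. Sorting the terms of \eqref{e-r} by their last factor
shows that the numbers $\mu_j=(-1)^jr(L_1,\dots,L_j)$, with $\mu_0=1$, satisfy
\begin{equation}\label{e-rec}
\sum_{i=0}^j\mu_ih_{s_j-s_i}=0\qquad(1\le j\le k).
\end{equation}
It also follows from \eqref{e-r} that
\begin{equation}\label{e-prod}
r(L)\,r(K)=r(L_1,\dots,L_k,K_1,K_2,\dots)+r(L_1,\dots,L_k+K_1,K_2,\dots).
\end{equation}
We recall the correspondence mentioned in the introduction (see \cite{AGKV},
\cite{BDF}, and \cite[Chapter 7]{PP}).

\begin{lem}\label{l-corr}
Formula \eqref{e-h} gives a bijection from laws of stationary one-dependent processes
to ribbon-positive sequences with $h_1=1$. Under this bijection, $r(L)$ is the
probability that the zeros of $X_1\cdots X_{s_k-1}$ are exactly in positions
$s_1,\dots,s_{k-1}$.
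\end{lem}

\begin{proof}
For such a process, $h_{L_1}\cdots h_{L_k}$ is the probability that the zeros are among
these positions, so inclusion-exclusion gives the stated meaning of $r(L)$.
Conversely, given a ribbon-positive sequence with $h_1=1$, use the same rule to assign
a number $P(w)\ge0$ to each binary word $w$. The empty word gets $1$, and
\eqref{e-prod} says that $P(w0w')+P(w1w')=P(w)P(w')$. The cases in which $w$ or $w'$ is
empty show that these numbers define a stationary process, and the general case shows
that it is one-dependent.
\end{proof}

Replacing $h_n$ with $h_n/h_1^n$ preserves ribbon-positivity when $h_1>0$, so such a
sequence yields a process of density $h_2/h_1^2$.

\subsection{The probability of a long run}

\begin{thm}\label{t-upper}
Let $X$ be a stationary one-dependent process of density $p\ge2/3$, and let
$\lambda=(1+\sqrt{3p-2})/3$. Then $h_n\ge\lambda^n$ for all $n$, and $X$ dominates the
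product measure of density $1/90$. If $p\le3/4$, then $\lambda$ cannot be replaced
with a larger number.
\end{thm}

\begin{proof}
Let $H(z)=\sum_{n\ge0}h_nz^n$, with radius of convergence $R$. For $a,b\ge1$ we have
\begin{multline*}
r(a,1,1,b)=(1-p)h_ah_b-h_{a+1}h_b-h_ah_{b+1}\\
+h_{a+2}h_b+h_{a+1}h_{b+1}+h_ah_{b+2}-h_{a+b+2}.
\end{multline*}
The right side vanishes if $a=0$ or $b=0$. Multiplying by $z^{a+b+2}$ and summing over
$a,b\ge0$, we obtain for $0<z<R$
\begin{align*}
\sum_{a,b\ge1}r(a,1,1,b)z^{a+b+2}
&=(1-p)z^2H^2-2zH(H-1)+2H(H-1-z)\\
&\qquad+(H-1)^2-(zH'-H+1)\\
&=\bigl(3-2z+(1-p)z^2\bigr)H^2-3H-zH'.
\end{align*}
The left side is nonnegative, so $3-2z+(1-p)z^2>0$ for $0<z<R$. This polynomial
vanishes at $1/\lambda$, and therefore $R\le1/\lambda$. Since
$r(a,b)=h_ah_b-h_{a+b}\ge0$, we have $h_{jn+i}\le h_n^jh_i$. Thus $h_n<\lambda^n$ would
imply $R>1/\lambda$, and so $h_n\ge\lambda^n$.

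In particular $h_{m+1}\ge9^{-m}$ for $m\ge1$, and the domination follows from Lemma
\ref{l-dom} below.

If $p\le3/4$, then $1/3\le\lambda\le1/2$. Let the $U_i$ be independent and equal to
$1,2,3$ with probabilities $\lambda,\lambda,1-2\lambda$, and let $X_i=1$ exactly when
$U_i\le U_{i+1}$. This process has density $1-2\lambda+3\lambda^2=p$, and
$h_n\le\binom{n+2}2\lambda^n$.
\end{proof}

Polishchuk and Positselski \cite[Chapter 7]{PP} proved that the sequence $\dim A_n$ is
ribbon-positive for every Koszul algebra $A$. Applying Theorem \ref{t-upper} to it
gives the following result.

\begin{cor}
Let $A$ be a Koszul algebra with $d\ge1$ generators and $e\le d^2/3$ independent
relations. Then $\dim A_n\ge\bigl((d+\sqrt{d^2-3e})/3\bigr)^n$ for all $n$. In
particular, $A$ is infinite-dimensional.\qed
\end{cor}

The theorem of Golod and Shafarevich \cite{GS}, which holds for all quadratic algebras,
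gives infinite dimension when $e\le d^2/4$.

\subsection{From long runs to domination}

\begin{lem}\label{l-dom}
Let $\alpha>0$. If a stationary one-dependent process $X$ has $h_{m+1}\ge\alpha^m$ for
all $m\ge1$, then it dominates the product measure of density $\theta=\alpha/10$.
\end{lem}

\begin{proof}
By stationarity and compactness, it suffices to construct the coupling on the positive
integers. We build $Y_1Y_2\cdots$ as a concatenation of blocks $1^m0$ with $m\ge0$. Let
$A_{v,m}$ be the event $X_v=\dots=X_{v+m-1}=1$. Suppose that the blocks chosen so far
fill positions $1,\dots,v-1$, and let $E$ be the event that these particular blocks
were chosen. For $m\ge1$ put
\[
w_{v,m}=(1-\theta)\theta^m/\P(A_{v,m}\mid E).
\]
Given $X$ and $E$, we choose the next block to be $1^m0$ with probability
$w_{v,m}\mathbf 1_{A_{v,m}}$ for $m\ge1$, and to be $0$ with the remaining probability.

We show by induction on $v$ that $\P(A_{v,m}\mid E)\ge\alpha^m/2$. This gives
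$w_{v,m}\le2\cdot10^{-m}$, so the rule makes sense. The function $\P(E\mid X)$ is the
product of a constant, some of the variables $X_1,\dots,X_{v-2}$, and a factor
$1-\sum_mw_{u,m}\mathbf 1_{A_{u,m}}$ for each position $u<v$ at which the block $0$ was
chosen. Each such factor is at least $7/9$. Deleting its terms with $m\ge v-u$
increases it by at most $\frac{20}9\cdot10^{u-v}$ and leaves a function of
$X_1,\dots,X_{v-2}$. Since $\frac{20}7\sum_{j\ge1}10^{-j}<\frac12$, it follows that
$f/2\le\P(E\mid X)\le f$ for a function $f$ of $X_1,\dots,X_{v-2}$. As $f$ is
independent of $A_{v,m}$, the induction is complete.

Given $E$, the next block is $1^m0$ with probability $(1-\theta)\theta^m$. Hence $Y$ is
i.i.d.\ with density $\theta$, and $Y\le X$ by construction.
\end{proof}

\section{Processes with Bounded Runs}\label{s-3}

\subsection{The construction}

Throughout this section, $\rho=0.97$, $h_0=1$, and
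\begin{equation}\label{e-base}
h_n=2+\sum_{i,j=1}^n\rho^{|i-j|}\qquad(n\ge1).
\end{equation}
Thus $h_1=3$, $h_2=5.94$, and $1\le h_{n+1}-h_n\le66$ for all $n\ge0$. For a positive
integer $N$, let $\psi(n)=N(N-1)\cdots(N-n+1)/N^n$.

\begin{thm}\label{t-lower}
For all sufficiently large $N$, the sequence $h_n\psi(n)$ is ribbon-positive.
Consequently, for every $p<0.66$ there is a stationary one-dependent process of
density $p$ whose runs of ones have bounded length.
\end{thm}

The second assertion follows from the first. Lemma \ref{l-corr} gives a process of
density $0.66(1-1/N)$ that never has $N$ consecutive ones, and multiplying it by an
independent i.i.d.\ process gives any smaller density. Theorems \ref{t-upper} and
\ref{t-lower} together prove \eqref{e-main}.

The choice of \eqref{e-base} comes from the case $\rho=1$, in which $h_n=n^2+2$ and the
density is exactly $2/3$. Let
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
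$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The Frobenius norm of
real $2\times2$ matrices satisfies $\|A\|^2\|B\|^2=\|ASB\|^2+\|AB\|^2$, so by
\eqref{e-prod} we have in this case
\[
r(L)=\|T^{L_1}ST^{L_2}S\cdots ST^{L_k}\|^2>0 .
\]
Our key estimate, Lemma \ref{l-quad}, fails for $\rho=1$, which accounts for the gap in
\eqref{e-main}.

After we multiply by $\psi$, a long part $a$ of a composition acts on the nearby parts
roughly through powers of $1-a/N$, a number that can be anywhere in $[0,1]$. To prove
Theorem \ref{t-lower}, we therefore first study ribbons with a parameter in $[0,1]$
attached to each end.

\subsection{A quadratic inequality}

Let $Q(M)=\sum_{s,s'=1}^n\rho^{|s-s'|}M_sM_{s'}$ for $M\in\mathbb R^n$, and let
$\gamma=1/80000$.

\begin{lem}\label{l-quad}
If $M_1=1$ and $t,u\in[0,1]$, then
\[
Q(M)+(1-t)\sum_{s=1}^nt^{s-1}M_s+(1-u)M_n\sum_{s=1}^nu^{n-s}M_s
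\ge2\gamma\sum_{s=1}^nM_s^2 .
\]
\end{lem}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Put $y_0=0$ and $y_s=\rho y_{s-1}+M_s$. Then
$y_1=1$, $\sum M_s^2\le4\sum y_s^2$, and
\[
Q(M)=\sum_{s=1}^n(y_s^2-\rho^2y_{s-1}^2)=y_n^2+0.0591\sum_{s<n}y_s^2 .
\]
Call the second and third terms in the lemma $I$ and $J$. It suffices to prove
\begin{equation}\label{e-two}
I+\tfrac14y_n^2+0.025\sum_{s<n}y_s^2\ge0
\qquad\text{and}\qquad
J+\tfrac23y_n^2+0.034\sum_{s<n}y_s^2\ge0,
\end{equation}
since the unused part of $Q(M)$ is at least $10^{-4}\sum y_s^2$. We will need the
inequality
\begin{equation}\label{e-ten}
10x^2(1-\rho x)\le1+x\qquad(0\le x\le1),
\end{equation}
which holds because $1+x\ge2\sqrt x$ and
$x^{3/2}(1-\rho x)\le\frac25\bigl(\frac3{5\rho}\bigr)^{3/2}<\frac15$.

Let $A=(1-t)(1-\rho t)$, so that $I=(1-t)t^{n-1}y_n+A\sum_{s=1}^{n-1}t^{s-1}y_s$.
Completing the squares in $y_2,\dots,y_n$ shows that the first expression in
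\eqref{e-two} is at least
\[
A-(1-t)^2t^{2n-2}-10A^2\sum_{s=2}^{n-1}t^{2s-2}.
\]
We have $(1-t)^2\le A$, and $10At^2\le1-t^2$ by \eqref{e-ten}. So this is at least
$A-At^{2n-4}-A(1-t^{2n-4})=0$.

For the second expression, write $\tau=1-u$, $a=2/3$, $d=0.034$, $m=M_n$, and
$y=y_{n-1}$. Then $y_n=m+\rho y$ and
\[
J=\tau m(m+uy)+\tau(u-\rho)m\sum_{s=1}^{n-2}u^{n-1-s}y_s .
\]
Completing the squares in $y_1,\dots,y_{n-2}$ gives the lower bound
\begin{equation}\label{e-form}
(a+\tau-\Lambda)m^2+(2a\rho+\tau u)my+(a\rho^2+d)y^2,
\qquad\Lambda=\frac{\tau(\rho-u)^2u^2}{4d(1+u)} .
\end{equation}
If $u\le\rho$, then $\rho-u\le\tau\le1-\rho u$, so $\Lambda\le\tau^2/(40d)\le0.74\tau^2$
by \eqref{e-ten}. If $u>\rho$, then $\tau<0.03$ and $\Lambda\le0.03^2\tau/(4d)$. In both
cases $\Lambda\le\tau$ and $\Lambda\le0.74\tau^2+0.0002$. Using $\rho-u=\tau-0.03$, we
find that
\begin{align*}
4(a+\tau-\Lambda)(a\rho^2+d)-(2a\rho+\tau u)^2
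&\ge4ad+4a\rho\tau(\tau-0.03)-4a\rho^2\Lambda-\tau^2u^2\\
&\ge0.09-0.078\tau-\tau^2(u^2-0.72).
\end{align*}
If $u^2>0.72$ then $\tau<0.16$, so $\tau^2(u^2-0.72)<0.008$ always. The last expression
is therefore positive, and the form \eqref{e-form} is nonnegative.
\end{proof}

\subsection{Ribbons between two long runs}

The next lemma concerns the recurrence \eqref{e-rec} with a geometric term and a small
error added. The parameter $t$ will represent a long part on the left, and $u$ a long
part on the right. Let $c=\gamma^3/18$ and $\eta=\gamma c^2/5$.

\begin{lem}\label{l-robust}
Let $L$ be a composition with $k\ge0$ parts, and let $t\in[0,1]$. Suppose that the real
numbers $\mu_0=1,\mu_1,\dots,\mu_k$ satisfy
\begin{equation}\label{e-pert}
\sum_{i=0}^j\mu_ih_{s_j-s_i}=t^{s_j}+e_j,\qquad
|e_j|\le\eta L_j|\mu_{j-1}|\qquad(1\le j\le k).
\end{equation}
Then
\begin{align}
(-1)^k\sum_{i=0}^k\mu_iu^{s_k-s_i}&\ge c|\mu_k|>0&&(0\le u\le1),\label{e-sign}\\
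|\mu_k|&\ge c|\mu_i|\prod_{j=i+1}^k(1+cL_j)&&(0\le i\le k).\label{e-grow}
\end{align}
\end{lem}

\begin{proof}
Let $m_j=\mu_0+\dots+\mu_j$ and $T_j=\sum_{i=1}^jL_im_{i-1}^2$. We use induction on $k$,
proving at the same time that
\begin{equation}\label{e-mT}
m_k^2\ge\gamma^2L_kT_k\qquad(k\ge1).
\end{equation}
The case $k=0$ is trivial, so let $k\ge1$ and $n=s_k$.

Let $v_i\in\mathbb R^n$ be the indicator vector of $\{s_i+1,\dots,n\}$, and let
$M=\sum_i\mu_iv_i$. Then $M_s=m_{j-1}$ for $s_{j-1}<s\le s_j$, so $M_1=1$,
$M_n=m_{k-1}$, and $\sum M_s^2=T_k$. By \eqref{e-base}, $h_{s_j-s_i}=2+Q(v_i-v_j)$ for
$i<j$. The equation in \eqref{e-pert} also holds for $j=0$, with $e_0=0$. Multiplying it
by $\mu_j$ and summing over $j$ gives
\[
\sum_{j=0}^k\mu_j(t^{s_j}+e_j)=m_k^2+\sum_{i<j}\mu_i\mu_jQ(v_i-v_j)
=m_k^2+m_k\sum_{i=0}^k\mu_iQ(v_i)-Q(M),
\]
where the second equality holds for any quadratic form. Since $v_k=0$, the case $j=k$
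of \eqref{e-pert} says that $\sum_i\mu_iQ(v_i)=t^n+e_k-m_k-m_{k-1}$. Substituting this
and summing by parts, we obtain
\begin{equation}\label{e-energy}
-m_{k-1}m_k=Q(M)+(1-t)\sum_{s=1}^nt^{s-1}M_s+\sum_{j<k}\mu_je_j-m_{k-1}e_k .
\end{equation}
By the induction hypothesis, $L_j|\mu_{j-1}|\le|\mu_j|/c^2$ for $1\le j<k$, and
$|\mu_{k-1}|\le|m_{k-1}|/c$. Also $\sum_{j<k}\mu_j^2\le4T_k$. Hence the terms of
\eqref{e-energy} involving the $e_j$ have total absolute value at most
$5\eta T_k/c^2=\gamma T_k$.

Now let
\[
F(u)=\sum_{i=0}^k\mu_iu^{n-s_i}=m_k-(1-u)\sum_{s=1}^nu^{n-s}M_s,
\]
so that $F(0)=\mu_k$ and $F(1)=m_k$. By \eqref{e-energy} and Lemma \ref{l-quad},
$-m_{k-1}F(u)\ge\gamma T_k$. Since $0<(-1)^{k-1}m_{k-1}\le\sqrt{T_k/L_k}$, we get
\[
(-1)^kF(u)\ge\gamma\sqrt{L_kT_k}>0,
\]
which includes \eqref{e-mT}. Moreover $|F(u)-m_k|\le\max_s|M_s|\le\sqrt{T_k}$, so the
ratio of any two values of $F$ on $[0,1]$ is at most $1+2/\gamma\le3/\gamma$. This
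proves \eqref{e-sign}. It also shows that $\mu_k/m_k$ lies between $\gamma/3$ and
$3/\gamma$, and the same holds for all smaller indices.

Finally, let $b=\gamma^2/3$. For $1\le j<k$, \eqref{e-mT} gives
\[
T_{j+1}\ge T_j(1+\gamma^2L_jL_{j+1})\ge T_j(1+bL_j)(1+bL_{j+1}).
\]
For $i<k$ we start from $T_{i+1}\ge L_{i+1}m_i^2$, apply this inequality repeatedly, and
finish with \eqref{e-mT}. Since $L_j\ge(1+bL_j)/2$, the result is
$|m_k|\ge\frac\gamma2|m_i|\prod_{j=i+1}^k(1+bL_j)$, which implies \eqref{e-grow}.
\end{proof}

\subsection{Cutting off the sequence}

\begin{proof}[Proof of Theorem \ref{t-lower}]
Let $B$ be a sufficiently large constant and let $N\ge B^3$. We call a part
\emph{long} if it is at least $B$, and \emph{short} otherwise. The letter $C$ denotes
constants that do not depend on $B$, $N$, or the composition.

Let $r_N$ be defined by \eqref{e-r} for the sequence $h_n\psi(n)$. If $L$ has a part
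greater than $N$, then $r_N(L)=0$, so assume that it does not. Put $\nu_0=1$ and
\[
\nu_j=\frac{(-1)^jr_N(L_1,\dots,L_j)}{\psi(L_1)\cdots\psi(L_j)},\qquad
\kappa_{ij}=\frac{\psi(s_j-s_i)}{\psi(L_{i+1})\cdots\psi(L_j)},\qquad
W_{ij}=h_{s_j-s_i}\kappa_{ij}.
\]
By \eqref{e-rec}, $\sum_{i=0}^j\nu_iW_{ij}=0$ for $j\ge1$.

We first approximate $W_{ij}$. Since $\psi(a+d)\le\psi(a)\psi(d)$ and
$\psi(n)\ge1-n^2/(2N)$, we have $0\le\kappa_{ij}\le1$ and
$1-\kappa_{ij}\le(s_j-s_i)^2/N$. For $i<j$, let $a$ be the largest of
$L_{i+1},\dots,L_j$, and let $d$ be the sum of the others. The number
\[
\frac{\psi(a+d)}{\psi(a)}=\prod_{x=0}^{d-1}\max\Bigl(1-\frac{a+x}N,\,0\Bigr)
\]
is within $d^2/(2N)$ of both $\kappa_{ij}$ and $(1-a/N)^d$. Hence
$|\kappa_{ij}-(1-a/N)^d|\le d^2/N$. Define $V_{jj}=1$ and, for $i<j$,
\[
V_{ij}=\begin{cases}
h_{s_j-s_i},&\text{if none of $L_{i+1},\dots,L_j$ is long,}\\
h_a(1-a/N)^d,&\text{if exactly one is long,}\\
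0,&\text{if at least two are long.}
\end{cases}
\]
In these three cases $|W_{ij}-V_{ij}|$ is at most $C(a+d)^3/N$, $Cd+Cad^2/N$, and
$C(a+d)$, respectively. Let $l=j-i$, and let $b$ be the second largest of the $l$
parts, with $b=1$ if $l=1$. Each of the three bounds is at most $Cl^3ab/B$ in the case
to which it applies. Now put
\[
\eps=c^2/4,\qquad P_{ij}=\prod_{m=i+1}^j(1+\eps L_m).
\]
Since $P_{ij}\ge\eps^2ab(1+\eps)^{l-2}$, we conclude that
\begin{equation}\label{e-WV}
|W_{ij}-V_{ij}|\le Cl^3(1+\eps)^{-l}P_{ij}/B .
\end{equation}

We prove the following statement by induction on $j$; the theorem is its first part.
\begin{quote}
We have $(-1)^j\nu_j>0$, and $|\nu_j|\ge cP_{ij}|\nu_i|$ for all $i\le j$. If $L_j$ is
long, then $|\nu_j|\ge P_{ij}|\nu_i|$ for all $i\le j$.
\end{quote}
This is trivial for $j=0$. Assume it for all indices less than $j$, and for
$1\le m\le j$ let
\[
\delta_m=\sum_{i=0}^m\nu_iV_{im}=\sum_{i=0}^{m-1}\nu_i(V_{im}-W_{im}).
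\]
By \eqref{e-WV} and the bound $|\nu_i|\le|\nu_{m-1}|/(cP_{i,m-1})$,
\begin{equation}\label{e-delta}
|\delta_m|\le CL_m|\nu_{m-1}|/B .
\end{equation}

Let $L_g$ be the last long part with $g<j$, and let $t=1-L_g/N$. If there is no such
part, let $g=0$, $t=0$, and $\delta_0=0$. Suppose that $g<m\le j$ and that $L_m$ is
short. Then $V_{im}=V_{ig}t^{s_m-s_g}$ for $i<g$, so
\[
\sum_{i=g}^m\nu_ih_{s_m-s_i}=\nu_gt^{s_m-s_g}+\delta_m-\delta_gt^{s_m-s_g}.
\]
By \eqref{e-delta} and the induction hypothesis,
$|\delta_g|\le C|\nu_g|/B\le C|\nu_{m-1}|/B$. So if $B$ is large enough, Lemma
\ref{l-robust} applies to the numbers $\mu_i=\nu_{g+i}/\nu_g$ and the composition
$(L_{g+1},\dots,L_{j-1})$, and also to $(L_{g+1},\dots,L_j)$ when $L_j$ is short. There
are two cases.
\begin{itemize}
\item Suppose that $L_j$ is short. Then \eqref{e-sign} with $u=0$ gives
$(-1)^j\nu_j>0$, and \eqref{e-grow} gives $|\nu_j|\ge cP_{ij}|\nu_i|$ for
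$g\le i\le j$. This extends to $i<g$ because $|\nu_g|\ge P_{ig}|\nu_i|$.
\item Suppose that $a=L_j$ is long, and let $u=1-a/N$. By the definition of $V_{ij}$,
\[
\nu_j=\delta_j-h_a\sum_{i=g}^{j-1}\nu_iu^{s_{j-1}-s_i}.
\]
Since $h_a\ge a$, it follows from \eqref{e-sign} and \eqref{e-delta} that
$(-1)^j\nu_j\ge\frac12ca|\nu_{j-1}|$ for large $B$. Taking $B\ge1/\eps$, we get
$|\nu_j|\ge2\eps aP_{i,j-1}|\nu_i|\ge P_{ij}|\nu_i|$ for $i<j$.\qedhere
\end{itemize}
\end{proof}

\section{Invariant Processes on Graphs}\label{s-4}

\subsection{Shearer's bound}

Let $G$ be an infinite, connected, locally finite graph, and let $\Gamma$ be a group of
automorphisms of $G$ with finitely many orbits on vertices. We write $\Delta$ for the
maximum degree, $B(v,j)$ for the ball of radius $j$ about $v$, and $N[v]=B(v,1)$. A
$0$-$1$ process on the vertices is \emph{one-dependent} if its restrictions to any two
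sets at distance at least $2$ are independent. For a finite vertex set $S$ and
nonnegative weights $x=(x_v)$, let
\[
\Xi_S(x)=\sum_I\prod_{v\in I}(-x_v),
\]
where $I$ ranges over the subsets of $S$ that contain no edge. Let $q_0$ be the
supremum of the constants $q$ such that $\Xi_S(q)>0$ for all finite $S$. Then
$0<q_0\le1/2$. Shearer \cite{Shearer} showed that for every $q>q_0$ there is a
one-dependent process with $\P(X_v=0)\le q$ for all $v$ that almost surely has a zero
in some fixed finite set. Such a process dominates no product measure of positive
density. For example, $k$-dependent processes on $\Z$ are the one-dependent processes
on the graph joining integers at distance at most $k$, and there
$q_0=k^k/(k+1)^{k+1}$ \cite{LSS}.

\begin{thm}\label{t-graph}
There are numbers $q_1>q_0$ and $\theta>0$, depending only on $G$ and $\Gamma$, such
that every $\Gamma$-invariant one-dependent process with $\P(X_v=0)\le q_1$ for all $v$
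dominates the product measure of density $\theta$.
\end{thm}

The proof distinguishes whether adjacent zeros are rare or not. If they are rare, a
zero at one vertex nearly forces ones around it. If they are not, the overlap between
the events $X_v=0$ improves on Shearer's bound. Overlap was used for this purpose by He,
Li, and Sun \cite{HLS}, for events determined by independent variables.

We begin with some standard facts (see \cite{SS,Temmel}). Writing $S+v$ and $S-v$ for
the addition and removal of a vertex, we have
\begin{equation}\label{e-del}
\Xi_S=\Xi_{S-v}-x_v\Xi_{S\setminus N[v]}\qquad(v\in S).
\end{equation}
Call $x$ \emph{admissible} on a finite set $T$ if $\Xi_S(x)>0$ for all $S\subseteq T$.
Since $\Xi_S$ is affine in each weight, smaller weights are then admissible too, and by
\eqref{e-del}, $\Xi_S(x)$ is nonincreasing in both $S$ and $x$ in this range. If
$S\subseteq T$ and $u,w$ are adjacent vertices of $T\setminus S$, then
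$\Xi_{S+w+u}>0$ gives
\begin{equation}\label{e-escape}
\Xi_{S+w}\ge x_u\Xi_{S\setminus N[u]}\ge x_u\Xi_S .
\end{equation}
For $u\notin S$, we can pass from $S\setminus B(u,j)$ to $S$ by adding vertices in order
of decreasing distance from $u$. We call this \emph{filling toward $u$}. Each vertex,
when it is added, has a neighbor in $B(u,j)$ that is absent. Thus \eqref{e-escape} gives
$\Xi_S(q)\ge q^{|S|}$ for $q<q_0$, and so the constant $q_0$ is admissible on every
finite set.

\subsection{A comparison function}

There are finitely many orbits of edges and each is infinite. We may therefore fix
$\ell\ge2$ so that every ball of radius $\ell$ contains two disjoint edges from every
orbit. Let $a=q_0/2$ and $q=q_0+\eps$, where $\eps>0$ is sufficiently small. From now on
$C$ denotes constants depending only on $G$ and $\ell$. For a finite set $S$, define
\[
x^S_v=\begin{cases}q_0,&\text{if $B(v,\ell)\subseteq S$,}\\ q,&\text{otherwise,}\end{cases}
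\qquad\text{and}\qquad R(S)=\Xi_S(x^S).
\]
The next lemma is a form of the probability transfer of He, Li, Sun, and Zhang
\cite{HLSZ}. We prove it by comparing derivatives, in the manner of Aizenman and
Grimmett \cite{AG}.

\begin{lem}\label{l-transfer}
If $q_0\le y_v\le x^S_v$ for all $v\in S$, then $y$ is admissible on $S$. Moreover,
$\Xi_{U+w}(y)\ge a\,\Xi_U(y)$ whenever $U\subseteq S$ and $w\in S\setminus U$ has a
neighbor outside $U$.
\end{lem}

\begin{proof}
Let $T$ be the set of vertices within distance $2\ell+1$ of $S$. As $\sigma$ goes from
$0$ to $1$, change the weights linearly from $q_0$ to $x^S$ on $S$, and from $q_0$ to
$a$ on $T\setminus S$. Then
\[
\frac{d\Xi_T}{d\sigma}=a\sum_{u\in T\setminus S}\Xi_{T\setminus N[u]}
-\eps\sum_{v\in S,\ B(v,\ell)\not\subseteq S}\Xi_{T\setminus N[v]} .
\]
For each $v$ in the second sum, choose $u\in B(v,\ell)\setminus S$, so that
$N[v]\subseteq B(u,\ell+1)\subseteq T$. As long as the weights are admissible on $T$,
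filling toward $u$ and using \eqref{e-escape} gives
\[
\Xi_{T\setminus N[v]}\le\Xi_{T\setminus B(u,\ell+1)}\le C\,\Xi_{T-u}
\le C\,\Xi_{T\setminus N[u]} .
\]
Each $u$ is chosen a bounded number of times, so the derivative is nonnegative for
small $\eps$. Hence $\Xi_U\ge\Xi_T\ge\Xi_T(q_0)>0$ for all $U\subseteq T$, and by
continuity admissibility is never lost. It follows that $y$, extended by $a$ on
$T\setminus S$, is admissible on $T$. Now apply \eqref{e-escape}.
\end{proof}

\begin{lem}\label{l-defect}
For $u\in U$, let $d(U,u)=R(U)-R(U-u)+qR(U\setminus N[u])$. Then
\[
d(U,u)\le C\eps R(U-u),\qquad R(U)\le2R(U-u),\qquad
R(U\setminus N[u])\ge\tfrac12R(U-u).
\]
If $u$ lies in no ball of radius $\ell$ contained in $U$, then $d(U,u)\le0$.
\end{lem}

\begin{proof}
Let $S$ be $U-u$ or $U\setminus N[u]$. Then $x^U\le x^S$, and these weights differ only
on $B(u,\ell+1)$, by at most $\eps$. For weights $y$ between them and
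$v\in S\cap B(u,\ell+1)$, Lemma \ref{l-transfer} and filling toward $u$ give
\[
0\le-\frac{\partial\log\Xi_S}{\partial y_v}
=\frac{\Xi_{S\setminus N[v]}}{\Xi_S}
\le\frac{\Xi_{S\setminus B(u,\ell+2)}}{\Xi_S}\le C .
\]
So $R(S)\le\Xi_S(x^U)\le(1+C\eps)R(S)$. In the same way,
$1\le\Xi_{U\setminus N[u]}(x^U)/\Xi_{U-u}(x^U)\le C$. The three inequalities now follow
from
\[
R(U)=\Xi_{U-u}(x^U)-x^U_u\,\Xi_{U\setminus N[u]}(x^U).
\]
So does the last assertion, since under its hypothesis $x^U=x^{U-u}$ and $x^U_u=q$.
\end{proof}

\subsection{Rare and frequent adjacent zeros}

In the following lemma, $E$ ranges over all events of positive probability determined
by the values at distance at least $2$ from the vertex or edge under consideration.
Let $\delta=a^{\Delta^2+1}/(2\Delta)$.

\begin{lem}\label{l-dich}
Let $X$ be a $0$-$1$ process with $q_0\le\P(X_v=0\mid E)\le q$ for all $v$ and $E$.
Suppose that one of the following holds:
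\begin{itemize}
\item[(i)] $\P(X_u=X_v=0\mid E)\le2\delta$ for all edges $uv$ and all $E$;
\item[(ii)] $\P(X_u=X_v=0\mid E)\ge\delta/2$ for all edges $uv$ in some orbit and all $E$.
\end{itemize}
Let $Z(S)=\P(X=1\text{ on }S)$. Then $Z(S+w)\ge aZ(S)$ whenever $S$ is finite and
$w\notin S$ has a neighbor outside $S$.
\end{lem}

\begin{proof}
In case (i) we use induction on $|S|$. Let $u\notin S$ be a neighbor of $w$. If $X_u=0$
and $X=1$ on $S\setminus N[u]$, then either $X=1$ on $S+w$ or some neighbor of $u$ has
the value $0$. Therefore
\[
Z(S+w)\ge q_0Z(S\setminus N[u])-2\Delta\delta Z(S\setminus B(u,2))
\ge(2a-2\Delta\delta a^{-\Delta^2})Z(S)=aZ(S),
\]
where we have used the induction hypothesis to fill toward $u$.

In case (ii) it suffices to show that $\varphi=Z/R$ is nondecreasing under inclusion,
because $R(S+w)\ge a\,\Xi_S(x^{S+w})\ge aR(S)$ by Lemma \ref{l-transfer}. For $u\in U$,
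the inequality $Z(U)\ge Z(U-u)-qZ(U\setminus N[u])$ can be written as
\begin{multline}\label{e-phi}
R(U)\bigl(\varphi(U)-\varphi(U-u)\bigr)\\
\ge qR(U\setminus N[u])\bigl(\varphi(U-u)-\varphi(U\setminus N[u])\bigr)
-d(U,u)\varphi(U-u).
\end{multline}
Assume inductively that $\varphi$ is nondecreasing on the subsets of $S$, so that it is
at least $\varphi(\emptyset)=1$ there, and let $w$ be any vertex outside $S$. For a
vertex set $T$ put
\[
D(T)=1-\varphi(S\setminus T)/\varphi(S)\ge0 .
\]
If $w$ lies in no ball of radius $\ell$ contained in $S+w$, then \eqref{e-phi} and Lemma
\ref{l-defect} give $\varphi(S+w)\ge\varphi(S)$ at once. So suppose that $w$ lies in
such a ball $B$.

For $u\in S\cap T$, we apply \eqref{e-phi} to $U=(S\setminus T)+u$. Since
$\varphi(U)\le\varphi(S)$, Lemma \ref{l-defect} yields
\[
D(T\cup N[u])\le C\bigl(D(T)+\eps\bigr).
\]
Because $B$ is connected, we can start from $T=N[w]$ and use this inequality once for
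each $u\in B-w$. For $T^*=\bigcup_{u\in B}N[u]$ we obtain
\begin{equation}\label{e-spread}
D(T^*)\le C\bigl(D(N[w])+\eps\bigr).
\end{equation}

By the choice of $\ell$, the set $B-w$ contains an edge from the orbit in (ii). Let
$U_0=S\setminus T^*$, and let $U_1\subseteq S$ be the union of $U_0$ with the two ends of
this edge. The edge is a connected component of $U_1$ and $\ell\ge2$, so $U_0$ and $U_1$
contain the same balls of radius $\ell$. Hence
\[
R(U_1)=(1-2q)R(U_0),\qquad Z(U_1)\ge(1-2q+\delta/2)Z(U_0).
\]
Thus $\varphi(S)\ge\varphi(U_1)\ge(1+\delta/2)\varphi(U_0)$, and so $D(T^*)\ge\delta/4$.
For small $\eps$, \eqref{e-spread} now bounds $D(N[w])$ below by a positive constant
depending only on $G$ and $\ell$. With $U=S+w$ and $u=w$, the right side of
\eqref{e-phi} is at least
\[
R(S)\varphi(S)\bigl(aD(N[w])-C\eps\bigr),
\]
which is positive for small $\eps$. Therefore $\varphi(S+w)\ge\varphi(S)$.
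\end{proof}

We finish with the thinning argument of Liggett, Schonmann, and Stacey \cite{LSS}.

\begin{proof}[Proof of Theorem \ref{t-graph}]
Let $q_1=q_0+\eps/2$. By independently changing ones to zeros, with probabilities that
are constant on orbits, we may assume that $\P(X_v=0)=q_1$ for all $v$. Let $Y$ be
obtained from $X$ by keeping each one independently with a small probability $\zeta$.
If $S$ and $J$ are disjoint finite sets not containing $w$, then
\begin{equation}\label{e-thin}
\P(Y_w=1\mid Y=1\text{ on }S,\ Y=0\text{ on }J)
=\zeta\,\P_J(X_w=1\mid X=1\text{ on }S),
\end{equation}
where $\P_J$ has density proportional to $\prod_{v\in J}(1-\zeta X_v)$ with respect to
$\P$.

At most $2\Delta$ factors of this product involve vertices within distance $1$ of a
given vertex or edge. By one-dependence, each conditional probability in the
hypotheses of Lemma \ref{l-dich}, computed under $\P_J$, is therefore within a factor
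$(1-\zeta)^{\pm2\Delta}$ of the corresponding unconditional probability under $\P$. By
invariance, either $\P(X_u=X_v=0)\le\delta$ for all edges, or this probability exceeds
$\delta$ on an entire orbit. So we can choose $\zeta>0$, depending only on $G$ and
$\Gamma$, such that Lemma \ref{l-dich} applies to every $\P_J$.

It follows that the conditioning events in \eqref{e-thin} have positive probability,
and that \eqref{e-thin} is at least $\theta=\zeta a$ whenever $w$ has a neighbor outside
$S$. Revealing $Y$ on a finite set by filling toward a vertex outside that set, we see
that $Y$ dominates the product measure of density $\theta$ there. By compactness it
does so on all of $G$, and $X\ge Y$.
\end{proof}

\end{document}
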